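# Non-existence of thickness-robust finite elements for the Kirchhoff–Love shell problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin shell carries a load either by bending or by membrane forces. We prove that no general-purpose finite element converges in both regimes uniformly with respect to the thickness. On cylinders and shallow saddle-shaped shells with uniform meshes, every linear scheme of bounded stencil fails, whatever its degree, stabilisation or dependence on the thickness. For schemes assembled from element stiffness matrices, the failure already occurs on two well-posed problems, one of each regime. On generic convex shells, it extends to arbitrary meshes and to every linear scheme whose load is assembled locally. Conversely, one global nonlinear test gives a uniformly convergent scheme for general shells on polygonal meshes.

## 1 Introduction

Let $\omega\subset\mathbb R^2$ be a polygon parametrising the midsurface of a shell of thickness $\varepsilon\in(0,1]$. In Koiter's model, which rests on the Kirchhoff–Love kinematics, the displacement $u_\varepsilon\in V$ under a rescaled load $f$ solves

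$$a_\varepsilon(u_\varepsilon,v):=a_{\rm b}(u_\varepsilon,v)+\varepsilon^{-2}a_{\rm m}(u_\varepsilon,v)=\langle f,v\rangle\qquad\forall v\in V,\tag{1}$$

where $a_{\rm b}$ and $a_{\rm m}$ are the bending and membrane forms. For a flat plate they decouple, and $\varepsilon$ disappears from the equation for the deflection. This is the case treated by Di Pietro and Droniou [11], who discretise the exact *plates complex*

$$\mathcal{RT}^1\hookrightarrow H^1(\omega;\mathbb R^2)\xrightarrow{\ \operatorname{sym}\operatorname{curl}\ }H(\operatorname{div}\operatorname{div},\omega;\mathbb S)\xrightarrow{\ \operatorname{div}\operatorname{div}\ }L^2(\omega)\to0\tag{2}$$

at arbitrary order on polygonal meshes; see [12, 13] for later developments.

For a curved shell, the complex (2), rotated by a right angle, describes the displacements without membrane strain. Loads that do work on these displacements have an energy of order $1$. Loads balanced by membrane forces have an energy of order $\varepsilon^2$. The central question in the numerical analysis of shells is whether a single element can converge in both regimes, uniformly in $\varepsilon$; see Chapelle and Bathe [7].

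Conforming displacement methods handle the membrane regime but lock in bending [17]. The closest negative result is due to Choi, Palma, Sanchez-Palencia and Vilariño [9], who show that conforming piecewise polynomial approximations lock on suitable surfaces. Mixed and stabilised methods were designed to escape this, and uniform estimates in the bending regime were obtained, under various assumptions, in [1, 6, 8]. Havu and Pitkäranta [14] analyse a reduced-strain element in both regimes, under restrictive assumptions and with a membrane bound that depends on the thickness. The MITC elements [7] and Regge interpolation [16] perform well in computations. To our knowledge, no element has been proved to converge uniformly in both regimes, and no earlier result excludes mixed, nonconforming or reduced-strain elements.

We answer the question in the negative.

- On a partly clamped cylinder or shallow saddle, no linear scheme of bounded stencil is robust if the mesh contains a suitably placed uniform patch, except for finitely many orientations of this patch (Theorem 3).
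- For slightly tilted uniform meshes, every element defined by a stiffness matrix either locks on one fixed shell or has parasitic modes on another, on which *every* smooth compactly supported load is a membrane load (Theorem 4).
- On a generic convex shell, no linear scheme with local load assembly is robust, whatever the meshes (Theorem 5).

In particular, no linear local extension of the method of [11] to shells can be robust. In the opposite direction, Theorem 9 gives a scheme that is robust on every shell clamped along part of its boundary. It is nonlinear, through a single global comparison of two energies.

These results concern uniformity in the sense of Babuška and Suri [3]. Only Theorem 3 quantifies the thickness at which failure must occur, and its threshold is exponentially small in $1/h$. They do not contradict the good performance of existing elements at moderate thickness.

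The question is analogous to the one settled by Babuška and Sauter [2] for the Helmholtz equation. The proof of Theorem 3 is a domain-of-dependence argument in the spirit of Courant, Friedrichs and Lewy, related to the expansive directions of [5]. The subspaces in the proof of Theorem 4 are Wong sequences [18]. The membrane loads of Theorem 5 come from Pucher's classical equation. Enlarging the thickness to relax the constraint, as in Section 4, is a familiar stabilisation device.

Section 2 introduces the models and the notion of robustness. Section 3 states and proves the three obstructions. Section 4 presents the robust scheme.

## 2 Setting

### 2.1 Differential operators

We write $e(v)$ for the symmetric gradient, $\operatorname{cof}$ for the cofactor matrix, and
$$[\varphi,\psi]:=\operatorname{cof}\nabla^2\varphi:\nabla^2\psi=\operatorname{div}(\operatorname{cof}\nabla^2\varphi\,\nabla\psi).$$
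The integral $\int[\varphi,\psi]\chi$ is symmetric in its three arguments when one of them has compact support. A *smooth load* is an element of $C^\infty_c(\omega)^3$. Constants hidden in $\lesssim$ are independent of $\varepsilon$ and $h$.

### 2.2 Shell models

Throughout, $\omega$ is a bounded convex polygon and the clamped part $\Gamma\subset\partial\omega$ is a union of segments. In covariant components,
$$V=\{v=(v_t,w)\in H^1(\omega)^2\times H^2(\omega):\ v_t=0,\ w=\partial_nw=0\text{ on }\Gamma\}.$$
The forms in (1) are symmetric and nonnegative, and $a_{\rm m}(v,v)$ is equivalent to $\|\gamma(v)\|_{L^2}^2$, where $\gamma$ is the membrane strain. We use Korn's inequality on a surface [4, 10]: $a_1(v,v)$ is equivalent to $\|v\|_V^2$. If $\Gamma=\emptyset$, this holds modulo rigid motions; we then work in the quotient, with self-equilibrated loads.

A *constant-coefficient shell* is one for which
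$$\gamma(v)=e(v_t)-b\,w,\qquad b\text{ constant and symmetric},\quad b\neq0,\quad\det b\le0.\tag{3}$$
If $b$ has rank one, this is the exact Koiter strain of a circular cylinder. If $\det b<0$, it is the shallow-shell model of a hyperbolic paraboloid. The form (3) is preserved by linear changes of coordinates, so a uniform mesh can be assumed invariant under $h\mathbb Z^2$.

We can write $b=\operatorname{sym}(\nu_1\otimes\nu_2)$. Nonzero vectors $a_i\perp\nu_i$ give the *asymptotic directions*; for a cylinder we take $a_1=a_2$. We set $\mathcal C:=\{s_1a_1+s_2a_2:s_1,s_2\ge0\}$. This cone depends on the orientation of the $a_i$, which will be specified.

### 2.3 Bending and membrane loads

Let $V_0:=\operatorname{Ker}\gamma$ and define the compliance
$$E_\varepsilon(f):=\langle f,u_\varepsilon(f)\rangle=\max_{v\in V}\big(2\langle f,v\rangle-a_\varepsilon(v,v)\big).$$
Denote by $u_0(f)$ and $E_0(f)$ the maximiser and the maximum over $V_0$. As for any penalty method,
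$$E_0(f)\le E_\varepsilon(f)\le E_1(f),\qquad\|u_\varepsilon(f)\|_V^2\lesssim E_\varepsilon(f),\qquad u_\varepsilon(f)\to u_0(f)\text{ in }V\text{ as }\varepsilon\to0.\tag{4}$$

We call $f$ a *bending load* if it does not vanish on $V_0$, that is, if $E_0(f)>0$. We call it a *membrane load* if $\langle f,v\rangle=\int_\omega\sigma:\gamma(v)$ for some $\sigma\in L^2(\omega;\mathbb S)$ and all $v\in V$. In that case,
$$E_\varepsilon(f)\lesssim\varepsilon^2\|\sigma\|_{L^2}^2.\tag{5}$$
The shell is *inhibited* if $V_0=\{0\}$.

**Lemma 1 (Loads on constant-coefficient shells).**

(a) *A smooth load $f$ such that $(\operatorname{supp}f+\mathcal C)\cap\partial\omega\subset\Gamma$ is a membrane load, with $\|\sigma\|_{L^2}$ bounded by a fixed $C^m$ norm of $f$.*

(b) *Let $\nu$ be normal to an asymptotic direction. Let $f_0,\dots,f_N$ be smooth normal loads with nonnegative, nonzero densities. Assume that the sets $\nu\cdot\operatorname{supp}f_i$ lie in pairwise disjoint compact intervals that do not meet $\nu\cdot\Gamma$. Then every nontrivial linear combination of the $f_i$ is a bending load.*

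*Proof.* 1. *Proof of (a).* Write $f=(f_t,f_3)$ and set $I_iF(x):=\int_0^\infty F(x-sa_i)\,ds$. Since $\mathcal C$ is pointed, $I_i$ inverts $\partial_{a_i}$ on smooth functions supported in $\operatorname{supp}f+\mathcal C$ and preserves this support condition. Let
$$q:=-2I_1f_t+a_1I_1^2\operatorname{div}f_t,\qquad\sigma_0:=\operatorname{sym}(a_1\otimes q).$$
Then $\operatorname{div}\sigma_0=\frac12(\partial_{a_1}q+a_1\operatorname{div}q)=-f_t$.

The operator $\Phi\mapsto b:\operatorname{cof}\nabla^2\Phi$ is a nonzero multiple of $\partial_{a_1}\partial_{a_2}$. Using $I_1I_2$, we can therefore solve $b:\operatorname{cof}\nabla^2\Phi=-f_3-b:\sigma_0$. The field $\sigma:=\sigma_0+\operatorname{cof}\nabla^2\Phi$ satisfies $-\operatorname{div}\sigma=f_t$ and $-b:\sigma=f_3$, and it vanishes on $\partial\omega\setminus\Gamma$. An integration by parts concludes.

2. *Proof of (b).* Write $b=\operatorname{sym}(\nu\otimes m)$. If $\zeta\in C_c^\infty(\mathbb R)$ vanishes near $\nu\cdot\Gamma$, the field $\big(m\,\zeta(\nu\cdot x),\,\zeta'(\nu\cdot x)\big)$ belongs to $V_0$. Take $\zeta'=1$ on the $i$th interval and $\zeta=0$ near the others. The work of $f_j$ on this field is positive for $j=i$ and zero otherwise. ∎

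### 2.4 Robust schemes

A *scheme* assigns to $\varepsilon$, $h$ and a smooth load $f$ a field $u_{\varepsilon,h}(f)\in L^2(\omega)^3$. It is *linear* if this field depends linearly and continuously on $f$. It is *robust* on a shell if, for every nonzero smooth load that is a bending load or a membrane load,
$$\lim_{h\to0}\ \sup_{0<\varepsilon\le1}\left(\frac{\|u_\varepsilon(f)-u_{\varepsilon,h}(f)\|_{L^2}}{E_\varepsilon(f)^{1/2}}+\frac{|\langle f,u_\varepsilon(f)-u_{\varepsilon,h}(f)\rangle|}{E_\varepsilon(f)}\right)=0.\tag{6}$$
This requirement is weak. It asks for no rate and no uniformity in $f$, and both quotients are bounded by a constant times the relative error in the energy norm.

**Lemma 2 (Equicontinuity).** *Consider a linear robust scheme, a smooth load $g$, and a Fréchet space $\mathcal D$ of smooth loads supported in a fixed compact set, continuously embedded in $C^\infty$. Set $\vartheta(\varepsilon)=\varepsilon$ if $\mathcal D$ consists of membrane loads, and $\vartheta(\varepsilon)=1$ if $\mathcal D$ contains a bending load. In either case there is $h_1>0$ such that the functionals*
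$$f\mapsto\vartheta(\varepsilon)^{-1}\langle g,u_{\varepsilon,h}(f)\rangle,\qquad 0<\varepsilon\le1,\quad h\le h_1,$$
*are equicontinuous on $\mathcal D$.*

*Proof.* Let $Y_m$ be the set of $f\in\mathcal D$ at which all these functionals with $h\le1/m$ are bounded by $m$. It is closed, convex and symmetric. By (4)–(6), the sets $Y_m$ cover $\mathcal D$ in the first case. In the second case they cover the bending loads, which form the complement of a proper closed subspace. By Baire's theorem, some $Y_m$ is a neighbourhood of $0$. ∎

## 3 Obstructions to robustness

### 3.1 Classes of schemes and main results

**Partly clamped shells.** Consider a constant-coefficient shell clamped along one segment $\Gamma$ that is not an asymptotic direction. Orient the $a_i$ from $\omega$ towards the line containing $\Gamma$. Let $\Sigma$ be the set of $x\in\omega$ such that $x+\mathcal C$ meets this line only in the relative interior of $\Gamma$. It is the part of $\omega$ lying between two asymptotic lines through the endpoints of $\Gamma$.

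We assume that $\Sigma\ne\omega$. Examples are a cylindrical panel clamped along part of a cross-section, and the square shallow hyperbolic paraboloid clamped along one side. We can then choose the origin, a ball $B=B(4r)\Subset\omega$ centred there, and a unit normal $\nu$ to an asymptotic direction such that
$$\Sigma\cap B=\{\nu\cdot x<0\}\cap B,\qquad\Gamma\subset\{\nu\cdot x\le0\}.$$

Consider a linear scheme $u_{\varepsilon,h}(f)=\mathsf R\mathsf A^{-1}\mathsf Lf$, where $\mathsf A$ is an invertible matrix. We call it *uniform of type $(n,s)$ in $B$* if $n$ unknowns and $n$ equations are attached to each site $k\in\mathbb Z^2$ with $hk\in B$, and the following holds for small $h$.

- **(U1)** If $U$ vanishes except at sites in $B(3r)$, then $(\mathsf AU)_k=\sum_{|j|_\infty\le s}A_jU_{k+j}$ at the sites of $B$, the other entries of $\mathsf AU$ vanish, and $\mathsf RU=0$ outside $B$.
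- **(U2)** If $\operatorname{supp}f\subset\overline{B(2r)}$, then $(\mathsf Lf)_k=\ell(f(\cdot+hk))$ for an $\mathbb R^n$-valued distribution $\ell$ supported in $[-sh,sh]^2$, and the other entries of $\mathsf Lf$ vanish.

The matrices $A_j$ and the distribution $\ell$ may depend arbitrarily on $\varepsilon$, $h$ and the shell. No symmetry or positivity is required. The mesh outside $B$ and the treatment of the boundary are unrestricted.

**Theorem 3 (Partly clamped shells).** *Assume that $\nu\cdot j\neq0$ for all $j\in\mathbb Z^2$ with $0<|j|_\infty\le2ns$. There are constants $\eta,h_0,c,C>0$ and smooth loads $f,g$, depending only on the shell, $B$, $n$ and $s$, with the following properties. Set*
$$f_k:=f(\cdot-hk),\qquad\mathcal K:=\{k\in\mathbb Z^2:|hk|\le r\},\qquad\mathcal K^-:=\{k\in\mathcal K:\nu\cdot hk\le-2\eta r\}.$$

(a) *$f$ is a bending load and $\langle g,u_0(f)\rangle>0$. For $k\in\mathcal K^-$, $f_k$ is a membrane load and $E_\varepsilon(f_k)\le C\varepsilon^2$.*

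(b) *For every scheme that is uniform of type $(n,s)$ in $B$, all $h\le h_0$ and all $\varepsilon$, the responses $F(k):=\langle g,u_{\varepsilon,h}(f_k)\rangle$ satisfy*
$$|F(0)|\le e^{C/h}\max_{\mathcal K^-}|F|+e^{-c/h}\max_{\mathcal K}|F|.\tag{7}$$

(c) *No such scheme is robust. Moreover, if $h\le h_0$ and $\varepsilon\le e^{-2C/h}$, the first quotient in (6) is at least $c$ for one of the loads $f_k$, $k\in\mathcal K$.*

*Proof.* See Section 3.2. ∎

Inequality (7) says that a stable scheme which does not bend under membrane loads does not bend under $f$ either.

**Inhibited shells.** In Theorem 3, both kinds of load act on the same shell. The next result uses only the two standard well-posed situations: an inhibited shell with a membrane load, and a non-inhibited shell with a bending load.

Let $\omega=(0,L)\times(0,1)$ with $L\in\mathbb N$, let $h=1/J$, and consider the cells $h(k+(0,1)^2)$. Each cell may be subdivided in the same way into triangles or polygons. An *element of size $n$* consists, for each $h$, of the following data.

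- **(E1)** A discrete field is a family $U=(U_k)$ of vectors in $\mathbb R^n$, one per cell. The vectors of two cells sharing a side or a corner satisfy homogeneous linear matching relations. These depend on the relative position of the cells, but not on $k$ or $\varepsilon$.
- **(E2)** A linear map $\mathsf r$, independent of $k$ and $\varepsilon$, turns $U_k$ into an $L^2$ displacement on its cell. The resulting global field is denoted by $\mathsf rU$.
- **(E3)** The element stiffness matrix $M_\varepsilon$ is symmetric positive semidefinite, and $\varepsilon^2M_\varepsilon$ is bounded as $\varepsilon\to0$.

Clamping is imposed by homogeneous linear conditions on the cells that touch $\Gamma$. The discrete solution minimises $\frac12\sum_kM_\varepsilon U_k\cdot U_k-\langle f,\mathsf rU\rangle$, and $u_{\varepsilon,h}(f)=\mathsf rU$. We assume stability: for each $h$, the quadratic part is positive definite uniformly in $\varepsilon$. We write $E_{\varepsilon,h}(f):=\langle f,u_{\varepsilon,h}(f)\rangle$.

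**Theorem 4 (Locking or parasitic modes).** *Set $N:=n(2n+1)$ and $L:=N+2$. Consider a constant-coefficient shell with asymptotic directions $(1,\kappa_1)$ and $(1,\kappa_2)$, where $0<\kappa_i<1/(4L)$. Let shell I be clamped along the two short sides of $\omega$, and shell II along the lower long side.*

(a) *Every smooth load on shell I is a membrane load, so shell I is inhibited. There is a space $\mathcal F$ of smooth loads on shell II, of dimension $N+1$, whose nonzero elements are bending loads.*

(b) *For every element of size $n$, there is a smooth load $f_{\rm m}\ne0$ on shell I such that, for every sufficiently large $J$, at least one of the following holds:*
$$\limsup_{\varepsilon\to0}\frac{E_{\varepsilon,h}(f_{\rm m})}{E_\varepsilon(f_{\rm m})}=\infty\quad\text{on shell I},\tag{8}$$
$$\liminf_{\varepsilon\to0}\frac{E_{\varepsilon,h}(f)}{E_\varepsilon(f)}=0\quad\text{on shell II, for some }f\in\mathcal F\setminus\{0\}.\tag{9}$$
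*In particular, no element is robust on both shells.*

*Proof.* See Section 3.3. ∎

On a cylinder, the hypothesis holds for a mesh of squares tilted by any sufficiently small nonzero angle. On a shallow saddle, it holds for a suitable mesh of parallelograms.

**Convex shells and arbitrary meshes.** Let $\varphi_0\in C^\infty(\mathbb R^2)$ have a positive definite Hessian. Fix concentric discs $B_0\Subset B_1\Subset B_2\Subset B_3\Subset\omega$ and set $A:=B_3\setminus\overline{B_1}$. Let $\Psi$ be the set of smooth $\psi$ supported in $\overline{B_0}$ such that $\varphi:=\varphi_0+\psi$ has a positive definite Hessian. It is an open subset of a Fréchet space.

We consider the exact Koiter model on the graph of $\varphi$ over $\omega$, with $\Gamma=\emptyset$ and vertical loads given per unit horizontal area. A scheme has *local load assembly* if, for each $h$ in a sequence tending to $0$, there is a finite-dimensional space $W_h$ of distributions, independent of $\varepsilon$ and $\psi$, with the following property: for vertical loads supported in $\overline A$, the field $u_{\varepsilon,h}(f)$ depends on $f$ only through the moments $\langle Z,f\rangle$, $Z\in W_h$. This holds on any sequence of polygonal meshes when the load vector is computed element by element, with or without quadrature. The stiffness matrix is arbitrary.

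**Theorem 5 (Generic convex shells).** *Consider a scheme with local load assembly. For every $\psi$ in a dense $G_\delta$ subset of $\Psi$, there is a smooth bending load $f_{\rm b}$ such that, for each $h$, some smooth membrane load has the same moments against $W_h$ as $f_{\rm b}$. Both loads are vertical and supported in $\overline A$. If the scheme is linear, it is not robust on any of these shells.*

*Proof.* See Section 3.4. ∎

**Remark 6 (Methods covered).** On a circular cylinder, translations of the parameter plane are screw motions of space. A method invariant under rigid motions therefore has identical matrices on translated cells, once its unknowns are expressed in the moving frame. This is so for exact, isoparametric and faceted geometries.

Theorem 3 thus covers conforming, discontinuous, mixed, stabilised, Petrov–Galerkin, spline, virtual element and discrete de Rham methods of any fixed degree. Theorem 4 covers those that reduce to an element stiffness matrix, including reduced integration and assumed strains.

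### 3.2 Proof of Theorem 3

The key point is a unique continuation estimate whose constants do not depend on the coefficients of the recurrence.

**Lemma 7 (Discrete unique continuation).** *Let $D\ge1$ be an integer and $\nu$ a unit vector such that $\nu\cdot j\ne0$ for all $j\in\mathbb Z^2$ with $0<|j|_\infty\le2D$. There are $T\ge1$ and $\beta\in(0,1)$, depending only on $D$ and $\nu$, with the following property. If $\varrho\ge24D$, the real numbers $d_j$ are not all zero, and*
$$\sum_{|j|_\infty\le D}d_jF(k+j)=0\qquad\text{for all }k\in\mathbb Z^2\text{ with }|k|\le\varrho,$$
*then*
$$|F(0)|\le e^{T\varrho}\max_{|k|\le\varrho,\ \nu\cdot k\le-\beta\varrho/2}|F(k)|+e^{-\beta\varrho/4}\max_{|k|\le\varrho}|F(k)|.$$

*Proof.* 1. *A dominant coefficient.* Set
$$m:=(2D+1)^2,\qquad\mu:=\min_{0<|j|_\infty\le2D}|\nu\cdot j|,\qquad T:=1+\frac{m^2\log(3m)}\mu.$$
For two distinct indices with nonzero coefficients, the numbers $|d_j|e^{t\nu\cdot j}$ are within a factor $3m$ of each other only for $t$ in an interval of length at most $2\log(3m)/\mu$. There are fewer than $m^2/2$ pairs, so some $t\in[1,T]$ avoids all these intervals. Hence there is $j_*$ with $d_{j_*}\ne0$ and
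$$|d_j|\,e^{t\nu\cdot(j-j_*)}\le\frac{|d_{j_*}|}{3m}\qquad\forall j\ne j_*.\tag{10}$$

2. *A maximum principle.* Set $\beta:=1/(6DT)$ and $p(k):=t(\nu\cdot k+\beta|k|^2/\varrho)$. Let $k$ maximise $|F|e^{-p}$ over $|k|\le\varrho$. We may assume that $F(k)\ne0$.

Suppose that $|k|\le\varrho-3D$. For $i=j-j_*$ we have $|i|\le3D$, so $|k+i|\le\varrho$ and
$$p(k+i)-p(k)\le t\,\nu\cdot i+6DT\beta=t\,\nu\cdot i+1.$$
The recurrence at $k-j_*$ and (10) then give
$$|d_{j_*}||F(k)|\le\sum_{j\ne j_*}|d_j|e^{t\nu\cdot(j-j_*)+1}|F(k)|\le\frac e3|d_{j_*}||F(k)|,$$
which is impossible. Thus $|k|>7\varrho/8$, and $|k|^2/\varrho\ge3\varrho/4$.

Finally, $|F(0)|\le e^{-p(k)}|F(k)|$. If $\nu\cdot k\le-\beta\varrho/2$, we use $-p(k)\le T\varrho$. Otherwise $p(k)\ge\beta\varrho/4$. ∎

*Proof of Theorem 3.* 1. *Proof of (a).* Take $T$ and $\beta$ from Lemma 7 with $D:=ns$, and set $\eta:=\beta/4$. Let $f$ be a normal load with a smooth, nonnegative, nonzero density supported in $B(\eta r)\cap\{\nu\cdot x>0\}$. It is a bending load by Lemma 1(b).

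For $k\in\mathcal K^-$, the support of $f_k$ lies in the compact set $K^-:=\overline{B(2r)}\cap\{\nu\cdot x\le-\eta r\}\subset\Sigma$. By convexity of $\omega$, $(K^-+\mathcal C)\cap\partial\omega\subset\Gamma$. Lemma 1(a) and (5) give the claim on $f_k$.

The nonzero field $u_0(f)=(v_t,w)$ cannot be supported in $\overline B$. Otherwise, contracting the Fourier transform of $e(v_t)=bw$ twice with $\xi^\perp$ would give $(b\xi^\perp\cdot\xi^\perp)\hat w=0$, hence $w=0$ and then $v_t=0$. We can therefore choose $g$ supported in $\omega\setminus\overline B$ with $\langle g,u_0(f)\rangle>0$.

2. *Proof of (b).* Consider the matrix of Laurent polynomials $A(z):=\sum_jA_jz^j$. If $\det A(z)$ were identically zero, Cramer's rule would give a nonzero kernel vector $\sum_kU_kz^{-k}$ with $|k|_\infty\le D$. For small $h$, (U1) would then give $\mathsf AU=0$, contradicting invertibility. Hence
$$d(z):=\det A(z^{-1})=\sum_{|j|_\infty\le D}d_jz^j\neq0.$$

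Define $Z$ by $Z\cdot\mathsf AU=\langle g,\mathsf RU\rangle$ for all $U$, so that $F(k)=Z\cdot\mathsf Lf_k$. Since $g$ vanishes in $B$, (U1) gives $\sum_jA_j^\top Z_{k-j}=0$ whenever $hk\in B(3r)$. Applying the adjugate matrix of shift operators, we obtain, for small $h$,
$$\sum_jd_jZ_{k+j}=0\qquad\text{whenever }hk\in B(2r).$$

By (U2), $F(k)=\sum_iZ_{k+i}\cdot\ell(f(\cdot+hi))$, where only indices with $|hi|\le\eta r+2sh$ contribute. Thus $F$ is a linear combination of translates of the components of $Z$, and it satisfies the same recurrence for $|hk|\le r$. Lemma 7 with $\varrho=r/h$ yields (7).

3. *Proof of (c).* Suppose that the scheme is robust. Apply Lemma 2 to the smooth loads supported in $K^-$, and then to those supported in $\overline{B(2r)}$. The translates of $f$ form a bounded set, so, for small $h$,
$$\max_{\mathcal K^-}|F|\lesssim\varepsilon,\qquad\max_{\mathcal K}|F|\lesssim1.\tag{11}$$
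By (7), $\limsup_{\varepsilon\to0}|F(0)|\lesssim e^{-c/h}$. This contradicts (6) for the load $f$, because $\langle g,u_\varepsilon(f)\rangle\to\langle g,u_0(f)\rangle>0$.

For the last claim, we may assume that the first quotient in (6) is at most $1$ for every $f_k$. Then (11) follows from (4) and (a), with constants independent of the scheme. For $\varepsilon\le e^{-2C/h}$, (7) gives $|F(0)|\lesssim e^{-C/h}+e^{-c/h}$. After decreasing $h_0$, we obtain $\langle g,u_\varepsilon(f)-u_{\varepsilon,h}(f)\rangle\ge\frac12\langle g,u_0(f)\rangle$. The claim follows after decreasing $c$. ∎

### 3.3 Proof of Theorem 4

1. *Proof of (a).* Split a smooth load on shell I into a part supported in $\{x_2<3/4\}$ and a part supported in $\{x_2>1/4\}$. Apply Lemma 1(a) with $a_i=(1,\kappa_i)$ to the first part and with $a_i=-(1,\kappa_i)$ to the second. Since $0<\kappa_iL<1/4$, the cones meet $\partial\omega$ only on the short sides. Every smooth load is thus a membrane load. A field of $V_0$ is annihilated by all of them, so it vanishes.

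For shell II, let $f^0$ be a normal load with a smooth, nonnegative, nonzero density supported in a small disc centred at $(1,1/2)$. Let $\mathcal F$ be spanned by $f^m:=f^0(\cdot-(m,0))$, $0\le m\le N$. With $\nu=(-\kappa_1,1)$, we have $\nu\cdot x\le0$ on $\Gamma$, while the centres of the discs give distinct positive values. If the discs are small enough, Lemma 1(b) applies.

2. *An algebraic alternative.* Fix $J$ and a sequence $\varepsilon_l\to0$ along which $\varepsilon^2M_\varepsilon\to M_0$. Call *zero mode* a family that satisfies the matching relations and $M_0U_k=0$ in every cell.

Let $z$ denote the shift by one cell to the right. On $m$ consecutive rows of cells, the zero mode conditions read $P_m(z)U=0$. The matrix $P_m$ has $nm$ columns, and its entries are real polynomials of degree at most $1$. A family with finitely many nonzero columns of cells $U_i$ is identified with $\sum_iU_iz^{-i}$.

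Consider these equations over the field $\mathbb K:=\mathbb R(z)$. Let $X_i^+\subset\mathbb K^n$ be the space of bottom rows of solutions on $i+1$ rows, and $X_i^-$ the space of top rows. The spaces $X_i^+$ decrease, and $X_{i+1}^+$ is obtained from $X_i^+$ by a rule independent of $i$. They are therefore constant for $i\ge n$, and the same holds for the $X_i^-$.

The relations couple only adjacent rows. Hence $X:=X_n^+\cap X_n^-$ is the space of middle rows of solutions on $2n+1$ rows, and each element of $X$ extends to a solution on any number of rows above and below. Let $R$ be a real matrix with the same kernel as $\mathsf r$. We distinguish whether or not $R$ vanishes on $X$.

3. *The case $RX\ne\{0\}$.* Some solution of $P_J(z)U=0$ over $\mathbb K$ is not annihilated by $R$ in row $\lfloor J/2\rfloor$. By Cramer's rule, the kernel of $P_J$ is spanned by polynomial vectors of degree at most $nJ$, so one of these has the same property.

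After a horizontal translation, this vector is a zero mode $U$ supported in the columns $J,\dots,(n+1)J$. Since $L\ge n+3$, it vanishes on the cells touching the short sides, and so it is admissible for shell I. For $J\ge8$, the field $\mathsf rU$ is nonzero on a cell contained in $K:=[1,n+2]\times[1/4,3/4]$.

Fix one such mode for each $J$ that falls in this case. This gives countably many nonzero continuous functionals $f\mapsto\langle f,\mathsf rU\rangle$ on the Fréchet space of smooth loads supported in $K$. By Baire's theorem, there is $f_{\rm m}\neq0$ on which none of them vanishes. Along $\varepsilon_l$,
$$\varepsilon^{-2}E_{\varepsilon,h}(f_{\rm m})\ge\frac{\langle f_{\rm m},\mathsf rU\rangle^2}{\sum_k\varepsilon^2M_\varepsilon U_k\cdot U_k}\longrightarrow\infty.$$
Together with (5), this proves (8).

4. *The case $RX=\{0\}$.* Let $R_{\rm mid}$ apply $R$ to the middle one of $2n+1$ rows. It vanishes on the kernel of $P_{2n+1}$, so its rows lie in the row space of $P_{2n+1}$ over $\mathbb K$. Cramer's rule gives a polynomial $q\neq0$ and a polynomial matrix $Q$, both of degree at most $N$, such that
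$$q(z)R_{\rm mid}=Q(z)P_{2n+1}(z).$$
Consequently, every zero mode $U$ on $\omega$ satisfies $q(z)\,RU=0$ at all cells lying more than $N+1$ cells away from $\partial\omega$.

Set $G(i):=\langle f^0(\cdot-(ih,0)),\mathsf rU\rangle$ for $0\le i\le NJ+N$. For large $J$, the supports of these loads lie in the region just described. Writing $q=\sum_aq_az^a$, we get
$$\sum_{a=0}^Nq_aG(i+a)=0\qquad\text{for }0\le i\le NJ.$$
These $NJ+1$ equations are linearly independent, so their solutions form a space of dimension $N$. The $N+1$ values $G(mJ)=\langle f^m,\mathsf rU\rangle$ therefore satisfy a nontrivial linear relation that does not depend on $U$. In other words, some $f\in\mathcal F\setminus\{0\}$ satisfies $\langle f,\mathsf rU\rangle=0$ for every zero mode $U$.

By stability, the discrete solutions on shell II with this load are bounded and have bounded energy. Any accumulation point $U$ along $\varepsilon_l$ satisfies $\sum_kM_0U_k\cdot U_k=0$, so it is a zero mode. Hence $E_{\varepsilon_l,h}(f)\to0$, whereas $E_\varepsilon(f)\ge E_0(f)>0$. This proves (9).

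5. *Conclusion.* If (8) holds for infinitely many $J$, the element is not robust on shell I. Otherwise (9) holds for all large $J$. If the element were robust on shell II, the quadratic forms $E_{\varepsilon,h}-E_\varepsilon$ would tend to zero at each point of $\mathcal F$, uniformly in $\varepsilon$. By polarisation, they would do so uniformly on the unit sphere of $\mathcal F$. This contradicts (9), since $E_0$ is positive definite on $\mathcal F$. ∎

**Remark 8 (Aligned meshes).** The tilt cannot be removed. For a cylinder with $\kappa_1=\kappa_2=0$, the fields of $V_0$ have the form
$$\big(\alpha,\ \beta-x_1\alpha',\ (\beta'-x_1\alpha'')/b_{22}\big),$$
where $\alpha$ and $\beta$ are functions of $x_2$. Taking for $\alpha$ and $\beta$ quartic and cubic splines of maximal smoothness shows that the $C^1$ tensor-product quartics approximate $V_0$ from within. The arguments of Section 4 then show that their Galerkin method is robust on both shells.

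### 3.4 Proof of Theorem 5

Write a displacement as $(v,w)$, with $v$ horizontal and $w$ vertical. Its membrane strain is $e(v)+\operatorname{sym}(\nabla\varphi\otimes\nabla w)$. Set $\mathcal Lw:=[\varphi,w]$. This operator is elliptic and formally self-adjoint, and it does not depend on $\psi$ in $A$. We use unique continuation for $\mathcal L$, from open sets and from Cauchy data [15, Section 17.2].

1. *The loads.* For $\Phi\in C_c^\infty(\omega)$, the vertical load $\mathcal L\Phi$ is a membrane load, with $\sigma=-\operatorname{cof}\nabla^2\Phi$. Let $\mathcal D$ be the Fréchet space of these loads with $\Phi$ supported in $\overline{B_3}$ and $\mathcal L\Phi=0$ in $B_1$, topologised through $\Phi$.

Let $w_0$ be a non-affine solution of $\mathcal Lw_0=0$ in a disc containing $\overline\omega$. We have $\operatorname{rot}\operatorname{rot}\operatorname{sym}(\nabla\varphi\otimes\nabla w_0)=-\mathcal Lw_0=0$. By exactness of the rotated complex (2), $w_0$ is the vertical component of a field of $V_0$.

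By unique continuation, $w_0$ is not affine in $A$. Choose $f_{\rm b}\in C_c^\infty(A)$ orthogonal to affine functions but not to $w_0$. The vertical component of a rigid motion is affine, so $f_{\rm b}$ is a self-equilibrated bending load.

We shall prove that, for each $h$ and all $\psi$ in a dense open subset of $\Psi$,
$$\text{every }Z\in W_h\text{ that annihilates }\mathcal D\text{ is affine in }A.\tag{12}$$

2. *Reduction to a boundary map.* Let $Z\in W_h$ annihilate $\mathcal D$. Taking $\Phi\in C_c^\infty(A)$ shows that $\mathcal LZ=0$ in $A$. Thus $Z|_A$ belongs to a finite-dimensional space $W'$ of smooth solutions in $A$, which is independent of $\psi$.

Fix $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. For $Z\in W'$, let $q_Z:=\mathcal L(\chi Z)$ in $A$, extended by zero to $B_3$. Define $y$ and $T_\psi Z$ by
$$\mathcal Ly=q_Z\ \text{ in }B_3,\qquad y=0\ \text{ on }\partial B_3,\qquad T_\psi Z:=(\operatorname{cof}\nabla^2\varphi\,\nabla y)\cdot n\ \text{ on }\partial B_3.$$
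If $\theta$ is a smooth solution of $\mathcal L\theta=0$ on $\overline{B_3}$, then $\mathcal L(\chi\theta)\in\mathcal D$. Integrating by parts,
$$\langle Z,\mathcal L(\chi\theta)\rangle=-\int_{B_3}q_Z\,\theta=-\int_{\partial B_3}(T_\psi Z)\,\theta.$$
The trace of $\theta$ is arbitrary, so $T_\psi Z=0$ when $Z$ annihilates $\mathcal D$.

3. *Variation of the surface.* The map $T_\psi:W'\to L^2(\partial B_3)$ depends smoothly on $\psi$. Its rank is bounded and lower semicontinuous, hence locally constant on a dense open subset of $\Psi$. Fix $\psi$ in this subset and $Z\in\operatorname{Ker}T_\psi$.

For $\dot\psi\in C_c^\infty(B_0)$, the derivative $\dot TZ$ in the direction $\dot\psi$ belongs to $\operatorname{Im}T_\psi$, since otherwise the rank would increase. The derivative of $y$ satisfies $\mathcal L\dot y=-[\dot\psi,y]$ and vanishes on $\partial B_3$.

Let $\Theta$ be the infinite-dimensional space of solutions $\theta$ as above whose trace is orthogonal to $\operatorname{Im}T_\psi$. For $\theta\in\Theta$,
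$$0=\int_{\partial B_3}(\dot TZ)\,\theta=-\int_{B_3}[\dot\psi,y]\,\theta=-\int_{B_0}\dot\psi\,[y,\theta].$$
Hence $[y,\theta]=[\varphi,\theta]=0$ in $B_0$ for all $\theta\in\Theta$.

4. *Proof of (12).* Suppose that $\nabla^2y$ does not vanish on a small disc $O\subset B_0$. There $[\varphi,y]=0$ and $[\varphi,\varphi]>0$, so $\nabla^2y$ and $\nabla^2\varphi$ are linearly independent. The symmetric matrices orthogonal to both cofactor matrices are then the multiples of a smooth nonvanishing field $H$. This field is invertible, because it is orthogonal to a definite matrix.

For $\theta\in\Theta$, we thus have $\nabla^2\theta=\mu H$ in $O$ for a smooth function $\mu$. The identity $\operatorname{rot}(\mu H)=0$ gives $\nabla\mu=\mu\,\beta$, with a vector field $\beta$ depending only on $H$. So $\mu$ is determined by its value at one point, and $\Theta|_O$ has dimension at most $4$. This contradicts unique continuation.

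Therefore $y$ is affine in $B_0$. It is then affine in $B_2$, where $\mathcal Ly=0$. Moreover, $y-\chi Z$ solves the homogeneous equation in $A$ and has zero Cauchy data on $\partial B_3$, so $y=\chi Z$ in $A$. Hence $Z$ is affine in $B_2\setminus\overline{B_1}$, and thus in $A$. This proves (12).

5. *Conclusion.* Intersect the dense open sets over the sequence of mesh sizes. For $\psi$ in the intersection and any $h$, (12) shows that $f_{\rm b}$ vanishes on the annihilator of $\mathcal D$ in $W_h$. Since $W_h$ is finite-dimensional, some $f_{\rm m}\in\mathcal D$ has the same moments as $f_{\rm b}$.

If the scheme were linear and robust, Lemma 2 would give, for each small $h$,
$$\langle f_{\rm b},u_{\varepsilon,h}(f_{\rm b})\rangle=\langle f_{\rm b},u_{\varepsilon,h}(f_{\rm m})\rangle\to0\qquad\text{as }\varepsilon\to0.$$
This contradicts (6), since $E_\varepsilon(f_{\rm b})\ge E_0(f_{\rm b})>0$. ∎

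## 4 A robust nonlinear scheme

We now consider any Koiter shell with a smooth midsurface and $\Gamma\neq\emptyset$. Let $V_h\subset V$, $h\le1$, be finite-dimensional spaces such that, as $h\to0$,
$$\inf_{v_h\in V_h}\|v-v_h\|_V\to0\quad\forall v\in V,\qquad\inf_{v_h\in V_h}\big(\|v-v_h\|_V+h^{-1}\|\gamma(v_h)\|_{L^2}\big)\to0\quad\forall v\in V_0.\tag{13}$$

On a regular sequence of polygonal meshes compatible with $\Gamma$, one can use the matching simplicial submeshes, with continuous quadratics for $v_t$ and a standard $C^1$ element for $w$. Indeed, $\gamma(v)=0$ implies $e(v_t)\in H^1$, hence $v_t\in H^2$. The usual interpolation estimates and a density argument then bound the $H^1$ error on $v_t$ and the $L^2$ error on $w$ by $o(h)$. These two errors control $\gamma(v_h)=\gamma(v_h-v)$.

Let $u_h^\tau\in V_h$ be the Galerkin solution of (1) with thickness $\tau$, and set $E_h^\tau:=\langle f,u_h^\tau\rangle$. The scheme selects
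$$\tau:=\begin{cases}\max(\varepsilon,h)&\text{if }E_h^h>h\,E_h^1,\\ \varepsilon&\text{otherwise,}\end{cases}\tag{14}$$
and returns the displacement $u_{\varepsilon,h}:=u_h^\tau$ and the membrane strain $\gamma_{\varepsilon,h}:=(\varepsilon/\tau)^2\gamma(u_h^\tau)$.

**Theorem 9 (Uniform convergence).** *Let $f\in V'\setminus\{0\}$ be a bending load or a membrane load. Then*
$$\lim_{h\to0}\ \sup_{0<\varepsilon\le1}\frac{\|u_\varepsilon-u_{\varepsilon,h}\|_V^2+\varepsilon^{-2}\|\gamma(u_\varepsilon)-\gamma_{\varepsilon,h}\|_{L^2}^2}{E_\varepsilon(f)}=0,\tag{15}$$
*and (6) holds.*

*Proof.* Write $\|v\|_\tau^2:=a_\tau(v,v)$. It suffices to consider sequences $h\to0$ and $\varepsilon\to\varepsilon_*\in[0,1]$. If $\varepsilon_*>0$, then eventually $\tau=\varepsilon$, and Céa's lemma concludes. We therefore assume that $\varepsilon\to0$.

1. *Bending loads.* By (13), there are $v_h\in V_h$ with $\|u_0-v_h\|_h\to0$. Hence $\liminf E_h^h\ge E_0(f)>0$. Since $E_h^1\le E_1(f)$, eventually $\tau=\max(\varepsilon,h)$, and $\tau\to0$.

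Galerkin orthogonality on $V_0$ and (4) give $\|u_\tau-u_0\|_\tau^2=E_\tau(f)-E_0(f)\to0$, and likewise $\|u_\varepsilon-u_0\|_\varepsilon\to0$. By Céa's lemma and $\tau\ge h$,
$$\|u_h^\tau-u_0\|_\tau\le2\|u_\tau-u_0\|_\tau+\|u_0-v_h\|_h\to0.$$
Finally, $\varepsilon^{-1}\|\gamma_{\varepsilon,h}\|_{L^2}\le\tau^{-1}\|\gamma(u_h^\tau-u_0)\|_{L^2}\to0$. As $E_\varepsilon(f)\ge E_0(f)>0$, both (15) and (6) follow.

2. *Membrane loads.* By (5), $E_h^h\lesssim h^2$, while $E_h^1\to E_1(f)>0$. Thus eventually $\tau=\varepsilon$. Set
$$m_0:=\sup_{v\in V}\big(2\langle f,v\rangle-a_{\rm m}(v,v)\big),$$
which is finite and positive. Rescaling the test function gives $\varepsilon^{-2}E_\varepsilon(f)\le m_0$ and
$$\varepsilon^{-2}E_h^\varepsilon=\max_{v_h\in V_h}\big(2\langle f,v_h\rangle-a_{\rm m}(v_h,v_h)-\varepsilon^2a_{\rm b}(v_h,v_h)\big).$$
By (13), the lower limit of the right-hand side is at least $m_0$. Therefore
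$$\frac{\|u_\varepsilon-u_h^\varepsilon\|_\varepsilon^2}{E_\varepsilon(f)}=1-\frac{E_h^\varepsilon}{E_\varepsilon(f)}\to0,$$
which implies (15) and (6). ∎

**Remark 10 (Role of linearity).** Each branch of (14), taken alone, is a linear local scheme that converges uniformly for one class of loads. Both branches are uniform on uniform meshes, in the sense of Section 3.1. Theorem 9 thus shows that the obstructions come from requiring one linear local scheme to serve both classes.
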